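# QUANTITATIVE DIAGNOSIS OF IMPURITY INHOMOGENEITY IN n-GaAs FROM SHALLOW DONOR LINE SHAPES AND THEIR DEPENDENCE ON ELECTRIC FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wings and the r.m.s. width of a shallow donor line are calculated for arbitrary smooth, macroscopic donor and acceptor profiles. The calculation is exact to leading order in the doping and keeps all Coulomb correlations of the classical impurity band. In the ground state the squared width is proportional to $GN_i/(1-K)$, where $G$ is the overlap of the two profiles. A field that randomizes the electrons multiplies it by $4(1-\kappa)$, where $\kappa$ is a weighted local compensation. Narrowing therefore reveals strongly compensated regions, and not clustering as such. The wing of one partly randomized spectrum determines the electron temperature and the variances of both profiles. This gives a necessary and sufficient test of homogeneity.

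## 1. INTRODUCTION

At low temperature the $1s\to2p_{+1}$ line of a shallow donor is broadened by the fields and field gradients of charged impurities. Their concentration is $N_i=2KN_D$, where $K=N_A/N_D$. For homogeneous doping the line shape is known when the electrons are distributed over the donors at random [1]. The correlated distribution, which minimizes the Coulomb energy, has been treated by simulation and in limiting cases [2,3]. The passage between the two has been observed and compared with Monte Carlo results [4]. In uncompensated silicon, donor pair spectra have been used to check that the doping is random [5].

Alekperov [6] found that n-GaAs layers with similar $N_D$ and $K$ can differ in line width by a factor of two. An electric field below breakdown broadened the line in some layers and narrowed it in others. He attributed the excess width and the narrowing to impurity clusters, and proposed both as quality tests. Later work [7] ranked samples by the ratio of an estimated potential fluctuation to the measured width. These tests are empirical. They do not say which property of the impurity distribution is measured, or whether an inhomogeneous sample can pass them.

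The present work answers both questions for broadening by charged impurities. The idea that strong fields come from close pairs is old [1–3], and for a homogeneous sample the pair weights below are those that this picture suggests. What is added is their proof for the interacting system with inhomogeneous doping, the criterion for narrowing, and the inversion of the spectrum. The proof uses Onsager's smearing of charges [8]. It also uses a local-move argument in the spirit of those of Lieb and Thoma for Coulomb gases [9], adapted to charges that can only hop between fixed random sites.

## 2. MODEL

We use the classical impurity band [3], with length unit $N_D^{-1/3}$ and $e^2/\epsilon_0=1$. The sample is a periodic cube of volume $V=L^3$. It contains $N_DV+O(1)$ donors and $M_A=N_AV+O(1)$ acceptors, placed independently with mean densities $n(x)$ and $m(x)$. These are arbitrary smooth functions of $x/L$ with $0<m<n$.

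A bar denotes the volume average, so $\bar n=N_D$ and $\bar m=N_A$. The sample is *homogeneous* if $n$ and $m$ are constant. Define

$$k(x)=\frac mn,\qquad G=\frac{\overline{nm}}{N_DN_A},\qquad \kappa=\frac{\overline{m^2}}{\overline{nm}}. \tag{1}$$

If the local compensation $k$ is uniform, then $\kappa=K$ and $G-1$ is the relative variance of the doping.

All acceptors have charge $-1$, and exactly $M_A$ donors have charge $+1$. Free carriers are neglected, so we stay below breakdown. A state has weight $e^{-\beta U}$, where $U=\sum_{i<j}q_iq_j\,g(x_i-x_j)$ and $g$ is the periodic Coulomb potential with zero mean.

As in [6], the applied field is assumed to drive the electrons from the correlated towards the random distribution. We describe this by an effective temperature $T_e=1/\beta$, as is done for hopping in a field [10]. The dependence of $T_e$ on the field is not needed.

The shift $\Delta$ of a neutral donor's transition is a quadratic form in the local field $E$ (Stark effect) plus a linear form in $\nabla E$ (quadrupole effect). With $\langle\cdot\rangle_0$ the average over positions, states and neutral donors, the r.m.s. width is defined by

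$$\sigma^2=\langle\Delta^2\chi(\Delta)\rangle_0 .$$

Here $\chi\ge0$ is a continuous spectral window of finite extent.

Let $a$ be the distance at which one ion shifts the line to the edge of the window. Then $\Delta$ is a fixed function of $a^2E$ and $a^3\nabla E$, and low doping means $a\to0$. The limit $L\to\infty$ is always taken first. There are two regimes.

- **Cold:** $\beta\in(0,\infty]$ is fixed. The electrons are strongly correlated, and $\beta=\infty$ is the ground state.
- **Hot:** $\beta>0$ and $\beta/a$ has a finite limit. The limit zero is the random distribution.

## 3. RESULTS AND DISCUSSIONS

Let $f$ be any continuous function with $|f(\Delta)|\le C\min(1,\Delta^2)$. Let $b_\pm(\mathbf r)$ be its value for the shift caused by a single charge $\pm1$ at $\mathbf r$. Both $b_\pm$ are even in $\mathbf r$.

**Theorem.** *One has*

$$(N_D-N_A)\langle f\rangle_0=\int(b_+W_++b_-W_-)\,d^3r+o(a^3). \tag{2}$$

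*In the cold regime $W_-=0$, while $W_+$ is independent of $\mathbf r$ and $f$ and satisfies*

$$\tfrac12\,\overline{nm}\ \le\ W_+\ \le\ \overline{nm/(1+k)}. \tag{3}$$

*The left inequality is an equality in the ground state. In the hot regime, with $t=e^{-\beta/r}$,*

$$W_+=\overline{\left[\frac{n^2k(1-k)}{1-k^2+k^2t}\right]},\qquad W_-=\overline{\left[\frac{n^2k(1-k)\,t}{k+(1-k)t}\right]}. \tag{4}$$

We first draw the consequences, to leading order in $a$, and then prove the theorem. For the consequences we take Stark broadening to dominate, as in [6] at moderate magnetic fields. A single ion then gives $\Delta=-\alpha(\Omega)/r^4$, where $\alpha$ may depend on the direction $\Omega$ and is assumed positive. Thus $b_+=b_-=b$, and only $W=W_++W_-$ matters.

### Width in weak fields

Take $f=\Delta^2\chi$ and put $\Gamma=\int b\,d^3r$. This constant is the same for all samples at a given magnetic field and window. The ground-state width is

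$$\sigma_0^2=\Gamma\,\frac{G\,N_i}{4(1-K)}. \tag{5}$$

The inhomogeneity enters through the single number $G$. Since $1/(1+k)\le1-k/2$, the width $\sigma_c$ at any cold temperature obeys

$$1\le\sigma_c^2/\sigma_0^2\le2-\kappa. \tag{6}$$

For uniform $k$ the upper bound improves to $2/(1+K)$. At $K=0.5$ the width then fixes $G$ to within $\pm15\%$, with no knowledge of the temperature or the correlations.

If donors and acceptors avoid each other, then $G<1$. A narrow line alone therefore does not prove homogeneity.

### Dependence on electric field

Setting $t=1$ in (4) gives the randomized width

$$\sigma_\infty^2=\Gamma\, GN_i\,\frac{1-\kappa}{1-K}.$$

For a homogeneous sample this is $\Gamma N_i$, which depends only on $N_i$, as it should [1]. Combining it with (5) and (6),

$$\frac{\sigma_\infty^2}{\sigma_0^2}=4(1-\kappa),\qquad \frac{4(1-\kappa)}{2-\kappa}\le\frac{\sigma_\infty^2}{\sigma_c^2}\le4(1-\kappa). \tag{7}$$

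These ratios need neither the Stark coefficient nor Hall data. **Randomization broadens the line if $\kappa<2/3$ and narrows it if $\kappa>3/4$.** From the ground state, the threshold is exactly $3/4$.

Partial randomization also broadens the line if $k\le2/3$ everywhere. By (3), the cold value of $W$ does not exceed the hot value at $t=0$. By (4), $dW/dt>0$ provided $1-k^2+k^2t>\sqrt k\,[k+(1-k)t]$. This condition is linear in $t$, and for $k\le2/3$ it holds at both $t=0$ and $t=1$.

Equation (7) confirms one half of the rule of [6] and corrects the other.

- If $K<2/3$, narrowing under randomization does prove inhomogeneity. It shows that some regions have $k>2/3$.
- Broadening does not prove homogeneity. Clusters of any contrast with uniform $k$ obey the same relations (7) as a homogeneous sample.
- If $K>3/4$, even a homogeneous sample narrows.

All the values of $K$ listed in [6] are below $2/3$. Table 1 gives the corresponding predictions.

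### A complete test

Let $\mu(dk)$ be the distribution of $k(x)$ over the volume, weighted by $n^2$. Its moments of order 0, 1 and 2 are $\overline{n^2}$, $\overline{nm}$ and $\overline{m^2}$.

**Corollary.** *Let $\alpha(\Omega)$ and $N_D-N_A$ be known. The limiting wing of one hot spectrum with $\lim\beta/a>0$, on any interval of detunings, determines both $\beta$ and $\mu$.*

With $N_D$ and $N_A$, this gives the variances of both profiles and their covariance. Hence a sample is homogeneous if and only if its wing coincides with that of a homogeneous sample with the same $N_D$ and $K$ at some electron temperature.

*Proof.* Put $\Delta=-s^4$. By (2), the number of donors per unit volume and unit $s$ is

$$s^{-4}\int d\Omega\;\alpha^{3/4}F(s\alpha^{-1/4}),\qquad F(u)=W(t=e^{-\beta u}).$$

The integral is analytic for $s\ge0$, so any interval determines it. Its Taylor coefficients at $s=0$ are those of $F$ multiplied by known positive numbers. Thus $F$ is determined.

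By (4), $W(t)$ is analytic outside a compact part of the negative axis and bounded at infinity. It is not constant, since $W'(1)=\int k^2(1-k)^2d\mu>0$. So $F$ is analytic for $|\mathrm{Im}\,u|<\pi/\beta$.

Suppose $F$ were analytic in a wider strip. The identity $F(u+i\pi/\beta)=F(u-i\pi/\beta)$ holds for large real $u$, and would then hold for all real $u$. This would make $W$ entire and bounded, a contradiction. The width of the strip therefore determines $\beta$, and hence $W(t)$.

For $j\ge1$ the coefficient of $(1-t)^j$ in $W$ is

$$\int k(1-k)\left[k^{2j}-k(1-k)^{j-1}\right]d\mu .$$

Let $\mu_1$ and $\mu_2$ give the same $W$, and put $\tau=k(1-k)(\mu_1-\mu_2)$. The image of $k^2\tau$ under $k\mapsto k^2$ has the same moments as the image of $k\tau$ under $k\mapsto1-k$, so the two images coincide. The support of $\tau$, a compact subset of $(0,1)$, is therefore invariant under $k\mapsto1-k^2$.

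The second iterate of this map is $k\mapsto k+k(1-k)(k^2+k-1)$. It moves every other point of $(0,1)$ away from $k_*=(\sqrt5-1)/2$. So the largest and smallest points of the support, if it is not empty, both equal $k_*$. Equality of the images then reads $k_*^2\tau=k_*\tau$, and $\tau=0$. ∎

### Proof of the theorem

Brackets without a subscript average over positions and states. Constants $C$ do not depend on $L$, $a$ or $\beta$. For nearby charges we drop the difference between $g$ and $1/r$, which vanishes as $L\to\infty$.

**Step 1. Energy and local neutrality.** Spread each charge over a sphere of radius $\eta$. The resulting field $E_\eta(x)$ is that of the ions farther than $\eta$ from $x$. Two such spheres interact through $g-w$, where $w=(2\eta-r)^2/4\eta^2r$ for $r<2\eta$ and $w=0$ otherwise. Therefore

$$\frac1{8\pi}\int E_\eta^2=U+\frac{M_A}{\eta}-\sum_{i<j}q_iq_jw(r_{ij})+o(V).$$

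Only donor–acceptor pairs make the last sum contribute positively, and $\int w\,d^3r=4\pi\eta^2/3$. Hence

$$\overline{\langle E_\eta^2\rangle}\le\frac{8\pi\langle U\rangle}{V}+\frac{4\pi N_i}{\eta}+\frac{32\pi^2}{3}\,\overline{nm}\,\eta^2+o(1). \tag{8}$$

In particular $\langle U\rangle\ge-CV$.

Let $\Pi$ be the distribution in which each donor is ionized independently with probability $k_i=k(x_i)$. Form a trial state from $\Pi$ by switching uniformly chosen donors until exactly $M_A$ are ionized. The number $Q$ of switches has $\langle Q^2\rangle=O(V)$, so the entropy drops by at most $O(\sqrt V\ln V)$.

Given which labels were ionized and switched, all positions are independent. Donors ionized in $\Pi$ have the same distribution as the acceptors. The mean charge density is thus $O(Q/V)$, and the mean trial energy is at most $C\langle Q^2\rangle/L=o(V)$.

Let $S$ and $S_\Pi$ be the mean entropies of the Gibbs state and of $\Pi$. The Gibbs state minimizes the free energy, so

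$$\langle U\rangle+(S_\Pi-S)/\beta\le o(V).$$

At fixed $\beta$ this gives $\langle U\rangle=O(V)$, and (8) bounds the mean square of $E_1$. For a smooth function $\psi(x/L)$, Gauss's law gives $\sum_{\rm ions}q_i\psi_i=-\frac1{4\pi}\int E_1\cdot\nabla\psi+o(V)$, whose mean is $o(V)$. Thus

$$\Big\langle\sum_{\rm donors}(q_i-k_i)\psi_i\Big\rangle=o(V). \tag{9}$$

Taking $\psi=\ln[(1-k)/k]$ shows that $S_\Pi-S=I+o(V)$, where $I\ge0$ is the mean relative entropy of the Gibbs state with respect to $\Pi$. We conclude that

$$\langle U\rangle\le o(V),\qquad I\le C\beta V+o(V). \tag{10}$$

For $\beta=\infty$ the first bound follows directly from the trial energy.

**Step 2. A neutral donor as a probe.** The states in which a given donor is neutral are exactly the states of the sample without that donor, and they have the same energies. That sample has a smaller partition function. So for any nonnegative function $Y(x)$ of the charges,

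$$(N_D-N_A)\langle Y\rangle_0\le n_{\max}\overline{\langle Y\rangle'}, \tag{11}$$

where the prime denotes the sample with one donor fewer. Step 1 applies to it as well.

This already gives a bound with no small parameter. Put $v=4\pi\eta^3/3$. Outside a volume fraction at most $N_iv$ one has $E=E_\eta$. Then (8), (10) and (11) give, for a homogeneous sample and every $\eta$ and $T_e$,

$$\langle\min(1,\eta^4E^2)\rangle_0\le\frac{N_iv\,(4+3N_Dv)}{1-K}. \tag{12}$$

A Stark-broadened line that violates (12), with $E^2$ replaced by $|\Delta|/\alpha_{\max}$, must come from an inhomogeneous sample.

**Step 3. Reduction to pairs.** Fix $J>J_0>1$ and put $R=Ja$. Let $\nu$ be the number of other impurities within $R$ of a neutral donor at $x$. Let $E^{\rm out}$ be the field of the ions beyond $R$. The case $\nu\ge2$ has probability $O(R^6)=o(a^3)$.

For $\nu\le1$, the field $E^{\rm out}$ is harmonic in the ball of radius $R/2$ about $x$, and differs there from $E_{R/2}$ by at most $4\nu/R^2$. Let $Y$ be the mean of $E_{R/2}^2$ over this ball. The interior estimates for harmonic functions give

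$$X\equiv a^4|E^{\rm out}(x)|^2+a^6|\nabla E^{\rm out}(x)|^2\le Ca^4Y+C\nu J^{-4}.$$

By (8), (10) and (11), $\langle X\,1_{\nu\le1}\rangle_0\le Ca^3/J$.

Now use $|f|\le C\min(1,\,a^4E^2+a^6|\nabla E|^2)$. Donors with no ion within $R$ contribute $O(a^3/J)$. Those with one ion at $r>J_0a$ or at $r<a/J_0$ contribute $O(a^3/J_0)$. For the rest, uniform continuity and Markov's inequality let us drop $E^{\rm out}$, with an error whose ratio to $a^3$ vanishes as $J\to\infty$.

Letting $J\to\infty$ and then $J_0\to\infty$ gives (2) with

$$W_+=\overline{n^2P_+},\qquad W_-=\overline{nmP_-}.$$

Here $P_+$ is the probability that a donor fixed at $x$ is neutral and a donor fixed at $x+\mathbf r$ is ionized. Likewise $P_-$ is the probability that the donor at $x$ is neutral when an acceptor is fixed at $x+\mathbf r$. It remains to find $P_\pm$ for $r$ of order $a$.

**Step 4. Screening near a fixed pair.** Close pairs are rare, so the volume averages of Step 1 do not determine their occupation. We need a local estimate.

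Choose $\ell_0=a^{-1/4}$ in the cold regime and $\ell_0=\beta^{-2/3}$ in the hot regime. For a small constant $\delta$ put

$$D^2(z)=\frac{L^2}{\pi^2}\sum_{\gamma=1}^3\sin^2\frac{\pi(z-x)_\gamma}{L},\qquad \ell(z)=\sqrt{\ell_0^2+\delta^2D^2}.$$

Thus $D$ is comparable to the distance from $x$. Also $|\nabla\ell|\le\delta$ and $|\nabla^2\ell|\le C\delta^2/\ell$. "Smoothed at $z$" will mean averaged with a fixed smooth radial weight of radius $\ell=\ell(z)$.

Put $c=\frac12\min_x\min(m,n-m)$. Call the positions *regular* if, for every $z$:

1. the smoothed acceptor density, and the smoothed excess of donors over acceptors, both exceed $c$;
2. each ball about $z$ of radius $s\in[\ell^{1/10},3\ell]$ contains at most $Cs^3$ impurities;
3. an impurity at $z$ has no neighbour within $\ell^{-3/2}$, the separation of the fixed pair being exempt.

Divide space into regions in which $\ell$ varies by a factor of two. Each has volume $O(\ell^3/\delta^3)$. In each, conditions 1 and 2 fail with a probability smaller than any power of $\ell$, by Chernoff's bound on a grid of centres and radii. Condition 3 fails with probability $O(\delta^{-3}\ell^{-3/2})$. So regularity has probability tending to one as $\ell_0\to\infty$, uniformly in $L$.

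Take regular positions and any state. Let $\Psi$ and $\rho$ be the smoothed potential and charge density. By Newton's theorem, smoothing affects only the charges within $\ell$. Conditions 2 and 3 then show that the potential $\phi_j$ of all other charges at an impurity $j$ is $\Psi(x_j)+O(\ell^2)$. At a member of the fixed pair, the direct potential of its partner must be added.

For the same reason, the derivative of the smoothed potential with respect to its radius is $O(\ell)$. The gradient and the radial derivative of that derivative are $O(1)$. The chain rule gives

$$\nabla^2\Psi=-4\pi\rho+O(\delta).$$

Let $z_*$ minimize $\Theta=\Psi+\delta D^2$. Then $\nabla^2\Theta(z_*)\ge0$, so $\rho(z_*)<c/2$ if $\delta$ is small. By condition 1, there is a neutral donor $j$, not in the fixed pair, within $\ell(z_*)$ of $z_*$.

The function $\Theta-\Theta(z_*)$ is nonnegative and has bounded Laplacian. Harnack's inequality therefore gives $\Theta(x_j)\le\Theta(z_*)+C\ell^2$. The same argument at the maximum of $\Psi-\delta D^2$ produces an ionized donor $i$. Fix $\delta$ so small that $C\delta^2\le\delta/2$. Then

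$$\phi_j\le\Psi_{\min}+C\ell_0^2-\tfrac\delta2D_j^2,\qquad \phi_i\ge\Psi_{\max}-C\ell_0^2+\tfrac\delta2D_i^2, \tag{13}$$

where the extrema of $\Psi$ are taken within distance $\ell_0$ of $x$.

Moving the positive charge from $i$ to $j$ lowers the energy by $\phi_i-\phi_j+g(x_i-x_j)$, and $g\ge-C/L$. For given $i$ and $j$ this move is one-to-one on states. Moreover $\sum_je^{-\beta\delta D_j^2/2}\le C\ell_0^3$ by condition 2. Summing over $i$ and $j$ gives, for a suitable $C_1$,

$$\mathrm{Prob}\left(\Psi_{\max}-\Psi_{\min}>C_1\ell_0^2\right)\le C\ell_0^6e^{-\beta\ell_0^2}\to0. \tag{14}$$

This holds conditionally on each charge state of the fixed pair. At $\beta=\infty$ the probability is zero.

The potential of the charges beyond $\ell_0$ is harmonic within $\ell_0$ of $x$, and differs from $\Psi$ by $O(\ell_0^2)$ within $\ell_0/2$. Outside the event (14), its gradient near $x$ is therefore $O(\ell_0)$.

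Take two points $x',x''$ within unit distance of $x$. The nearer charges contribute at most $\sum_j\big||x'-x_j|^{-1}-|x''-x_j|^{-1}\big|$ to the potential difference between them. This sum does not depend on the state and has mean $O(\ell_0|x'-x''|)$. So the potential $\phi$ of all charges outside the pair satisfies

$$\phi(x')-\phi(x'')=O(\ell_0|x'-x''|)\quad\text{in probability}. \tag{15}$$

Let $Z_{qq'}(x')$ be the partition function with charge $q$ at $x$ and charge $q'$ at $x'$, their direct interaction omitted. The ratio $Z_{qq'}(x'')/Z_{qq'}(x')$ is the conditional Gibbs average of $e^{-\beta q'[\phi(x'')-\phi(x')]}$. By (15) it is at least $1-o(1)$ when $\beta\ell_0|x'-x''|\to0$. Exchanging the two points gives the opposite bound. Hence

$$Z_{qq'}(x'')/Z_{qq'}(x')\to1\ \text{ in probability, if }\ \beta\ell_0|x'-x''|\to0. \tag{16}$$

**Step 5. The cold regime.** Here $1/r\gg\ell_0^2$. If both donors of the pair are ionized, move one charge to the donor $j$ of (13). If the donor beside the acceptor is neutral, move the charge of the donor $i$ onto it. Either move gains at least $1/r-C\ell_0^2+\delta D^2/2$. Both situations thus have probability at most $C\ell_0^3e^{-\beta(1/r-C\ell_0^2)}\to0$. In particular $W_-=0$.

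For finite $\beta$, (16) gives $Z_{0+}/Z_{+0}\to1$. The quantity $p=Z_{+0}/(Z_{00}+Z_{+0})$ is the exact ionization probability of the donor at $x$ when its partner is removed. Therefore

$$P_+=\Big\langle\frac{Z_{+0}}{Z_{00}+2Z_{+0}}\Big\rangle+o(1)=\Big\langle\frac p{1+p}\Big\rangle+o(1).$$

By concavity,

$$\frac p2\le\frac p{1+p}\le\frac k{1+k}+\frac{p-k}{(1+k)^2}.$$

Multiplying by $n^2$, averaging, and using (9) proves (3).

**Step 6. The ground state.** Remove the pair and insert one donor at $z$. Let $\xi(z)$ be the least energy with this donor ionized, minus the least energy with it neutral. Then $p$ is the indicator of $\xi(x)<0$.

Double ionization is excluded by Step 5. So the pair carries one charge when $\xi$ is negative at either of its sites. By (15), $\xi(x+\mathbf r)-\xi(x)\to0$ in probability. We claim that

$$\lim_{\varepsilon\to0}\ \limsup_{L\to\infty}\ \overline{\mathrm{Prob}(|\xi(x)|\le\varepsilon)}=0. \tag{17}$$

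Granting this, the pair is singly ionized with probability $\langle p\rangle+o(1)$ on volume average. Since $b_+$ is even, we may symmetrize over the two donors and replace $P_+$ by $\langle p\rangle/2$. Then (9) gives $W_+=\overline{nm}/2$.

To prove (17), now keep $\ell_0$ large but fixed. Let $B$ be the ball of radius $\ell_0^{-3/2}$ about $x$. With probability close to one, the positions are regular, the doubled ball contains no impurity, and an acceptor lies within $\ell_0/4$ of $x$. Consider only such positions.

For $z\in B$, let $h_z$ be the potential of the other charges in the optimal state with an ion at $z$. Using that state as a trial state at $z'$ gives

$$\xi(z')\le\xi(z)+h_z(z')-h_z(z). \tag{18}$$

By (14), within $\ell_0/2$ of $x$ the function $h_z-h_z(z)$ is a bounded harmonic function plus a bounded number of well separated unit poles. At least one pole lies within $\ell_0/4$. These functions form a precompact family in $C^1(\bar B)$. Every limit still has a pole, so by analyticity it is not constant on $B$. By (18), the functions $\xi$ are uniformly Lipschitz on $B$.

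Suppose that $\{z\in B:|\xi|\le\varepsilon\}$ had volume bounded below along a sequence of such configurations with $\varepsilon\to0$ and $L\to\infty$. A subsequence of the $\xi$ would converge uniformly to a function whose zero set has positive volume. At each zero, this limit obeys (18) with a nonconstant harmonic $h$.

The lowest nonconstant Taylor term of $h$ has zero mean on spheres, so it is negative in an open cone. The zero set therefore misses a fixed fraction of every small ball about that zero. This contradicts Lebesgue's density theorem. So the volume tends to zero uniformly. Averaging over $x$ and letting $\ell_0\to\infty$ proves (17).

**Step 7. The hot regime.** Now $\beta\ell_0=\beta^{1/3}\to0$. By (16), we may evaluate the $Z_{qq'}$ with the partner moved to a distance between $d$ and $2d$, where $d$ is small and fixed. At that distance the direct Boltzmann factor tends to one.

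Except with conditional probability $O(d^3)$, such a pair has no third impurity within $4d$. These isolated pairs are disjoint, and their number is of order $d^3V$. Relative entropy with respect to a product distribution is superadditive over disjoint groups. By (10), its mean per pair is therefore $O(\beta/d^3)\to0$.

By Pinsker's inequality, the donors of such a pair become independently ionized with probability $k$. Letting $d\to0$ last, we obtain in probability

$$Z_{00}:Z_{0+}:Z_{+0}:Z_{++}\to(1-k)^2:k(1-k):k(1-k):k^2,$$

and $Z_{0-}:Z_{+-}\to(1-k):k$.

At the true distance $r$, the direct interaction multiplies $Z_{++}$ by $t$ and $Z_{+-}$ by $1/t$. Hence

$$P_+\to\frac{k(1-k)}{1-k^2+k^2t},\qquad P_-\to\frac{(1-k)t}{k+(1-k)t}.$$

This is (4), and the theorem is proved. ∎

### Range of validity

The results concern the wings and $\sigma$. They do not give the half-height widths tabulated in [6], so those data are not a test of them.

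The length $a$ must be large compared with the Bohr radius, about 10 nm in GaAs, and small compared with $N_D^{-1/3}$. At $N_D=4\cdot10^{14}\,\mathrm{cm^{-3}}$ the latter is about 140 nm, so the usable range is narrow. It widens in purer layers. No numerical bound on the error in (2) is given, and only (12) is free of the low-doping limit.

The description of the field by $T_e$ is an assumption. Transitions between different donors and screening by free carriers, both discussed in [7], lie outside the model. The corollary proves uniqueness but not stability against noise, so (5) and (7) are the more practical measurements.

## 4. CONCLUSION

For broadening by charged impurities at low doping, the influence of inhomogeneity on the r.m.s. width is now quantitative. The weak-field width measures the overlap $G$ of the donor and acceptor profiles. Its change under randomization measures the weighted compensation $\kappa$. Both relations are exact in the ground state and hold within explicit bounds at every cold temperature. Clusters with uniform compensation escape the sign test of [6]. The wing of a partly randomized spectrum, in contrast, distinguishes every macroscopically inhomogeneous sample from a homogeneous one with the same $N_D$ and $K$.

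## REFERENCES

[1] D. M. Larsen, Phys. Rev. B **8**, 535 (1973); **13**, 1681 (1976).

[2] Sh. M. Kogan, Nguyen Van Lien and B. I. Shklovskii, Sov. Phys. JETP **51**, 971 (1980).

[3] B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984).

[4] J. Kato, K. M. Itoh and E. E. Haller, Phys. Rev. B **65**, 241201(R) (2002).

[5] G. A. Thomas, M. Capizzi, F. DeRosa, R. N. Bhatt and T. M. Rice, Phys. Rev. B **23**, 5472 (1981).

[6] O. Z. Alekperov, arXiv:cond-mat/9807325 (1998).

[7] O. Alekperov and E. Nakhmedov, arXiv:1709.09431 (2017).

[8] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[9] E. Thoma, *Overcrowding and separation estimates for the Coulomb gas*, arXiv:2210.05902, and the references there to Lieb's argument.

[10] S. Marianer and B. I. Shklovskii, Phys. Rev. B **46**, 13100 (1992).

**Table 1.** Low-doping predictions for uniform compensation at the values of $K$ reported in [6]. By (3) and (4), $2(1-K^2)\le\sigma_\infty^2/\sigma_c^2\le4(1-K)$. Within the model, a ratio outside this interval implies nonuniform compensation. The last column is the ratio of the upper to the lower bound on $G$ obtained from one cold spectrum.

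| Sample of [6] | $K$ | $\sigma_\infty/\sigma_c$ | $2/(1+K)$ |
|---|---|---|---|
| 1, 6 | 0.52 | 1.21–1.39 | 1.32 |
| 2 | 0.65 | 1.07–1.18 | 1.21 |
| 3 | 0.53 | 1.20–1.37 | 1.31 |
| 4 | 0.38 | 1.31–1.57 | 1.45 |
| 5 | 0.36 | 1.32–1.60 | 1.47 |
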